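\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,mathtools,esint,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\IR}{\mathbb{R}}
\renewcommand{\L}{\mathrm{L}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\D}{\mathrm{D}}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\a}{\mathbf{a}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Id}{Id}
\numberwithin{equation}{section}
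\allowdisplaybreaks

\title[Navier--Stokes flows with rough viscosity]
{$\L^p$-extrapolation along the flow: global regularity for planar
Navier--Stokes flows with rough density-dependent viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Lions' weak solutions of the inhomogeneous incompressible
Navier--Stokes equations in a bounded planar Lipschitz domain have, for positive
times, a H\"older continuous velocity whose gradient is bounded in $\L^q$ for some
$q>2$. The density is merely bounded and may vanish. The viscosity depends on the
density, and neither its contrast nor the size of the data is restricted. In three
dimensions we obtain Leray's $\H^1$-theory under the same assumptions. The proof
combines hypercontractivity of the Stokes semigroup with rough coefficients with a
decay estimate across dyadic time scales.
\end{abstract}

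\maketitle

\section{Introduction}

An incompressible fluid of variable density $\rho$ and velocity $u$ in a bounded
domain $\Omega\subset\IR^d$ is described by
\begin{align}
\label{eq:NS}
\left\{\begin{aligned}
\partial_t\rho+\div(\rho u)=0,\qquad \div u&=0 &&\text{in }(0,\infty)\times\Omega,\\
\partial_t(\rho u)+\div(\rho u\otimes u)-\div(2\mu(\rho)\D u)+\nabla\phi&=0
 &&\text{in }(0,\infty)\times\Omega,\\
u&=0 &&\text{on }(0,\infty)\times\partial\Omega,
\end{aligned}\right.
\end{align}
where $\D u$ is the symmetric gradient. If the viscosity $\mu$ is constant and
$d=2$, then $\H^1$-regularity of the velocity persists for all times, even for
densities that are merely bounded and vanish somewhere; see \cite{AKM,DM}. The
reason is an a priori estimate obtained by testing the momentum equation with
$\partial_tu$ or with the material derivative $\dot u$.

For variable viscosity, as in a mixture of two immiscible fluids, Lions
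\cite[Thm.~2.1]{Lions} constructed global weak solutions and left their regularity
open, also in the plane. Testing with $\dot u$ now leads formally to
\begin{align}
\label{eq:cubic}
\frac{\mathrm{d}}{\mathrm{d}t}\int_\Omega\mu|\D u|^2\d x+\int_\Omega\rho|\dot u|^2\d x
\lesssim\int_\Omega|\nabla u|^3+|\phi||\nabla u|^2\d x .
\end{align}
To use \eqref{eq:cubic}, one needs an $\L^3$-estimate for the gradient in the
stationary Stokes system. For a measurable viscosity, however, one only has an
estimate in $\L^{2+\eps}$, where $\eps$ deteriorates as the contrast
$\sup\mu/\inf\mu$ grows \cite{Meyers,GM}.

The closest earlier result is due to Desjardins \cite{Des}. He proved
$u\in\L^\infty(0,T;\H^1)$ on the two-dimensional torus, with vacuum allowed, provided
that the contrast is close to one. Small contrast is also assumed in \cite{AZ,PZ,GG}.
Huang and Wang \cite{HW} require $\nabla\mu(\rho_0)$ to be small. Liao and
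Zimmermann \cite{LZ} allow a large contrast, under regularity assumptions on the
viscosity and a smallness condition on the data. For recent work on weak solutions
with vacuum in smooth planar domains, see Peng and Wang \cite{PW}. To our knowledge,
no global $\H^1$-bound was known for large data and large contrast; see
Table~\ref{table}.

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\toprule
&\textbf{Viscosity}&\textbf{Contrast}&\textbf{Data}\\
\midrule
Desjardins \cite{Des}&bounded&close to one&arbitrary\\
Liao--Zimmermann \cite{LZ}&additional regularity&arbitrary&smallness condition\\
This paper&bounded&arbitrary&arbitrary\\
\bottomrule
\end{tabular}
\vspace{0.2cm}
\caption{Hypotheses that yield global $\H^1$-bounds in two dimensions.}
\label{table}
\end{table}

Our first result supplies such a bound for every weak solution that satisfies Lions'
energy inequality. Here $V$ is the space of solenoidal fields in $\H^1_0(\Omega)$,
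$u_0$ is the initial velocity and $E_0$ is the initial kinetic energy. The precise
definitions are collected in Section~\ref{sec:notation}. Unless stated otherwise,
constants depend only on $\Omega$, on the upper bound $\rho^\bullet$ of the density
and on the bounds $\mu_\bullet,\mu^\bullet$ of the viscosity.

\begin{theorem}[Global $\H^1$-bounds in the plane]
\label{thm:2d}
Let $d=2$ and let Assumption~\ref{ass} hold. There exists $C>0$ such that every weak
solution of \eqref{eq:NS} satisfies, with $\Lambda\coloneqq e^{CE_0}$,
\begin{align*}
\|\nabla u(t)\|_2^2\le Ce^{4\Lambda}\min\{t,1\}^{-\Lambda}
\qquad\text{for almost every }t>0.
\end{align*}
If $u_0\in V$, then $u\in\L^\infty(0,\infty;V)$.
\end{theorem}

In three dimensions, local and small global strong solutions are known if
$\nabla\mu(\rho_0)$ belongs to $\L^r$ for some $r>3$, see \cite{CK,HLL}. We recover
the $\H^1$-bounds of Leray \cite{Leray} without any derivative of the viscosity.

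\begin{theorem}[$\H^1$-bounds in three dimensions]
\label{thm:3d}
Let $d=3$ and let Assumption~\ref{ass} hold. There exists $c>0$ such that every weak
solution of \eqref{eq:NS} has the following properties.
\begin{enumerate}
\item If $u_0\in V$, then
$\|\nabla u(t)\|_2^2\le2(\mu^\bullet/\mu_\bullet)\|\nabla u_0\|_2^2$ for almost every
$t<c\|\nabla u_0\|_2^{-4}$. If in addition $E_0\|\nabla u_0\|_2^2\le c$, then this
holds for almost every $t>0$.
\item The set $\Sigma$ of times $T>0$ near which $\|\nabla u\|_2$ is not essentially
bounded lies in $(0,E_0^2/c]$ and has zero $\frac12$-dimensional Hausdorff measure.
\end{enumerate}
\end{theorem}

These bounds extrapolate beyond the exponent two.

\begin{theorem}[$\L^q$-extrapolation of the gradient]
\label{thm:Lq}
Let $d\in\{2,3\}$ and let Assumption~\ref{ass} hold. There exist $q>2$ and $\alpha>0$
with the following property. Let $0\le t_0<t_1\le\infty$ and $h>0$, and let $(\rho,u)$
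be a weak solution with $u\in\L^\infty(t_0,t_1;V)$. Then
\begin{align*}
\nabla u\in\L^\infty(t_0+h,t_1-h;\L^q(\Omega)).
\end{align*}
If $d=2$, then moreover $u\in\C^\alpha((t_0+h,t_1-h)\times\overline\Omega)$.
\end{theorem}

By Theorem~\ref{thm:2d}, every planar weak solution therefore satisfies
\begin{align*}
u\in\L^\infty(h,\infty;\W^{1,q}(\Omega))\cap\C^\alpha([h,\infty)\times\overline\Omega)
\qquad\text{for all }h>0.
\end{align*}
This answers the regularity question at the level available for the stationary Stokes
system with measurable viscosity. We do not prove uniqueness, propagation of
smoothness of the density, or the bound $\sqrt\rho\,\partial_tu\in\L^2$ that
Desjardins obtains for small contrast.

Our linear estimates are related to Haardt's $\L^p$-theory for the Stokes operator with bounded
measurable coefficients \cite{Haardt}. He extends Tolksdorf's bounds for the gradient
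of the semigroup \cite{Tolksdorf} from $p\le2$ to $p<2+\eps$. To do so, he derives
hypercontractivity of the gradient from \v{S}ne\u{\i}berg's theorem and interpolates it
with a non-local $\L^2$-decay estimate, using Bogovski\u{\i} corrections to keep all
decompositions solenoidal. In Section~\ref{sec:frozen} we follow him in using
\v{S}ne\u{\i}berg's theorem, and our interpolation step resembles his. His
decay estimates concern dyadic annuli in space, for constant density and
time-independent coefficients, and they do not apply to \eqref{eq:NS}. We use
decay across dyadic time scales, which is the new part of the argument.

To obtain this decay, we freeze density and viscosity at a time $s$ and compare $u$ on
$(s,s+\tau)$ with the resulting linear flow. The coefficients have no usable modulus
of continuity in time, but they are constant along particle paths. By an estimate of
Crippa and De~Lellis \cite{CD}, the flow map is a small Lipschitz perturbation of the
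identity outside a small set (Section~\ref{sec:transport}). Hypercontractivity shows
that the linear flow dissipates little energy on that set. Here any exponent above two
suffices, whereas \eqref{eq:cubic} needs the exponent three. The relative error is a
small positive power of $\tau$ (Section~\ref{sec:decay}). This is useless for time
steps of equal length, but it is summable over steps that shrink geometrically towards
a given time. That gives Theorems~\ref{thm:2d} and~\ref{thm:3d} in
Section~\ref{sec:H1}. In Section~\ref{sec:gradient} we interpolate the decay with
hypercontractivity and prove Theorem~\ref{thm:Lq}.

\section{Notation and background}
\label{sec:notation}

Throughout, $d\in\{2,3\}$ and $\Omega\subset\IR^d$ is a bounded Lipschitz domain.
Functions on $\Omega$ are real-valued and are extended by zero. We write $\|\cdot\|_r$
for the $\L^r$-norm, $r'$ for the H\"older conjugate of $r$, and $\fint$ for mean
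values. The notation $A\lesssim B$ stands for $A\le CB$ with a constant as specified
before Theorem~\ref{thm:2d}.

\subsection{Function spaces}

For $1<r<\infty$ let $V_r\coloneqq\{f\in\W^{1,r}_0(\Omega;\IR^d):\div f=0\}$ with norm
$\|\nabla f\|_r$, and let $V\coloneqq V_2$. The space $\C^\infty_{c,\sigma}(\Omega)$ of
solenoidal test fields is dense in $V_r$, and $2\|\D f\|_2^2=\|\nabla f\|_2^2$ for
$f\in V$.

Let $\cM$ be the uncentered maximal operator. Since $\Omega$ is a bounded Lipschitz
domain,
\begin{align}
\label{eq:density}
|B\cap\Omega^c|\gtrsim|B|\qquad\text{for all balls $B$ centered in }\Omega^c.
\end{align}
For $f\in\W^{1,r}_0(\Omega)$ and Lebesgue points $x,y$ of $f$ we have the pointwise
inequalities
\begin{align}
\label{eq:pointwise}
\begin{aligned}
|f(x)-f(y)|&\lesssim|x-y|\,\big(\cM\nabla f(x)+\cM\nabla f(y)\big),\\
|f(x)|&\lesssim\dist(x,\Omega^c)\,\cM\nabla f(x),
\end{aligned}
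\end{align}
see \cite{Hajlasz}. The second one implies Hardy's inequality.

\subsection{Bogovski\u{\i} operator}

By \cite{GHH}, there is a linear map
$\cB:\C_c^\infty(\Omega)\to\C_c^\infty(\Omega;\IR^d)$ with $\div\cB g=g$ whenever
$\int g=0$. For all $1<r<\infty$ it extends to bounded maps $\L^r\to\W^{1,r}_0$ and
$(\W^{1,r'}(\Omega))^*\to\L^r$. Thus $\Pi\coloneqq\Id-\cB\div$ projects $\W^{1,r}_0$
onto $V_r$, and uniformly for $\frac43\le r\le4$ we have
\begin{align}
\label{eq:Pi}
\|\Pi f\|_r\lesssim\|f\|_r,\qquad\|\nabla(f-\Pi f)\|_r\lesssim\|\div f\|_r .
\end{align}

\subsection{Weak solutions}

\begin{assumption}
\label{ass}
The initial density is measurable with $0\le\rho_0\le\rho^\bullet$. The viscosity
$\mu:[0,\rho^\bullet]\to[\mu_\bullet,\mu^\bullet]$ is continuous, and $\mu_\bullet>0$.
The initial velocity is measurable with
$E_0\coloneqq\frac12\int_\Omega\rho_0|u_0|^2\d x<\infty$.
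\end{assumption}

Given $\rho$ and $u$, we define for $f,g\in V$
\begin{align*}
\a_t(f,g)\coloneqq\int_\Omega2\mu(\rho(t))\,\D f:\D g\d x,\qquad
\a_t(f)\coloneqq\a_t(f,f),\qquad F(t)\coloneqq\a_t(u(t)).
\end{align*}
Then $\mu_\bullet\|\nabla f\|_2^2\le\a_t(f)\le\mu^\bullet\|\nabla f\|_2^2$. We call $F$
the dissipation.

\begin{definition}
\label{def:weak}
A weak solution of \eqref{eq:NS} is a pair $\rho\in\C([0,\infty);\L^1(\Omega))$,
$u\in\L^2(0,\infty;V)$ with $0\le\rho\le\rho^\bullet$ and the following properties.
The continuity equation holds on $(0,\infty)\times\IR^d$ in the sense of distributions,
and $\rho(0)=\rho_0$. Moreover, with the convention $u(0)=u_0$, there is a null set
$N\subset(0,\infty)$ such that for all $0\le s<t$ outside $N$ and all
$w\in\C^1([s,t];V)$
\begin{align}
\label{eq:momentum}
\Big[\int_\Omega\rho u\cdot w\d x\Big]_s^t
&=\int_s^t\Big(\int_\Omega\rho u\cdot(\partial_rw+u\cdot\nabla w)\d x-\a_r(u,w)\Big)\d r,\\
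\label{eq:energy}
\Big[\frac12\int_\Omega\rho|u|^2\d x\Big]_s^t&\le-\int_s^tF(r)\d r .
\end{align}
\end{definition}

This is Lions' notion of a weak solution with the energy inequality in differential
and in integrated form. For smooth $\Omega$, such solutions exist for all data by
\cite[Thm.~2.1]{Lions}. From now on we fix a weak solution. We let $\cT$ be the set of
all $t\in[0,\infty)\setminus N$ with $u(t)\in V$. It has full measure, and it contains
$0$ if $u_0\in V$. Note that $\int_0^\infty F\le E_0$.

By density, the continuity equation gives for all $s<t$ and $f,g\in\C^1([s,t];V)$
\begin{align}
\label{eq:continuity}
\Big[\int_\Omega\rho f\cdot g\d x\Big]_s^t
=\int_s^t\int_\Omega\rho\,(\partial_r+u\cdot\nabla)(f\cdot g)\d x\d r .
\end{align}
We also use the following facts from \cite{DL}. For every $s\ge0$ there are
measure-preserving maps $X_t:\IR^d\to\IR^d$, $t\ge s$, such that for almost every $y$
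\begin{align}
\label{eq:flow}
X_t(y)=y+\int_s^tu(r,X_r(y))\d r\qquad(t\ge s).
\end{align}
They satisfy $X_t(y)=y$ for almost every $y\notin\Omega$, and for each $t$ we have
$\rho(t)\circ X_t=\rho(s)$ almost everywhere.

\subsection{Scale-dependent norms}

For a time scale $\tau>0$ we set
\begin{align*}
\|f\|_{t,\tau}^2\coloneqq\|\nabla f\|_2^2+\tau^{-1}\|\sqrt{\rho(t)}f\|_2^2\qquad(f\in V).
\end{align*}
To treat both dimensions at once, we associate with $\tau$ the numbers
\begin{align*}
p&\coloneqq4+\max\{0,-\log\tau\},&L(\tau)&\coloneqq(p\tau)^{1/2}&&\text{if }d=2,\\
p&\coloneqq6,&L(\tau)&\coloneqq\tau^{1/4}&&\text{if }d=3,
\end{align*}
and define $m\in[\frac43,2)$ by $\frac1m=\frac12+\frac1p$. Elementary calculus gives
\begin{align}
\label{eq:L}
\tau^{2-d/2}\le L(\tau)^2,\qquad L(\theta\tau)\le\theta^{1/4}L(\tau)\quad(0<\theta\le1).
\end{align}
The logarithm for $d=2$ compensates for the vacuum, as in \cite{Des}.

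\begin{lemma}
\label{lem:sobolev}
For all $f\in V$, $t\ge0$ and $\tau>0$ we have
\begin{align}
\label{eq:sobolev}
\|f\|_p\lesssim p^{1/2}\|\nabla f\|_2,\qquad
p^{1/2}\|\rho(t)f\|_{m'}\lesssim L(\tau)\|f\|_{t,\tau}.
\end{align}
In particular, for $b,f\in V$ and $G\in\L^2$,
\begin{align}
\label{eq:trilinear}
\int_\Omega\rho(t)|b||G||f|\d x\lesssim L(\tau)\|\nabla b\|_2\|G\|_2\|f\|_{t,\tau}.
\end{align}
\end{lemma}

\begin{proof}
The first bound is Sobolev's inequality, with the usual growth of its constant for
$d=2$. If $d=3$, then $m'=3$ and
$\|\rho f\|_3\le\|\rho f\|_2^{1/2}\|\rho f\|_6^{1/2}\lesssim\tau^{1/4}\|f\|_{t,\tau}$.
If $d=2$, then
\begin{align*}
\|\rho f\|_{m'}\le\|\rho f\|_2^{1-4/p}\|\rho f\|_4^{4/p}
\lesssim\tau^{1/2-2/p}\|f\|_{t,\tau},
\end{align*}
and $\tau^{-2/p}\le e^2$. H\"older's inequality now gives \eqref{eq:trilinear}.
\end{proof}

The next lemma is the relative energy inequality known from proofs of weak-strong
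uniqueness, compare \cite[Sec.~2.5]{Lions}.

\begin{lemma}[Relative energy]
\label{lem:relative}
Let $s\in\cT$, $\tau>0$ and $I=(s,s+\tau)$. Let
$w\in\L^\infty(I;V)\cap\W^{1,2}(I;\L^{4/3})$ and set
\begin{align*}
\varphi\coloneqq u-w,\qquad
R(t)\coloneqq\int_\Omega\rho\,(\partial_tw+u\cdot\nabla w)\cdot\varphi\d x+\a_t(w,\varphi).
\end{align*}
Then
\begin{align*}
\fint_I\|\varphi(t)\|_{t,\tau}^2\d t
\lesssim\tau^{-1}\|\sqrt{\rho(s)}\varphi(s)\|_2^2+\fint_I|R(t)|\d t .
\end{align*}
\end{lemma}

\begin{proof}
Extend $w$ by constants and mollify in time. The resulting fields $w_n$ are bounded in
$\L^\infty(I;V)$. They converge to $w$ in $V$ at almost every time and in $\L^2$ at
every time, and $\partial_tw_n\to\partial_tw$ in $\L^2(I;\L^{4/3})$. Since
$u\in\L^2(I;\L^4)$, we can pass to the limit in \eqref{eq:momentum} and in
\eqref{eq:continuity} with $f=g=w_n$. We add half of the latter identity to
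\eqref{eq:energy} and subtract the former. For $t\in I\cap\cT$ this yields
\begin{align*}
\frac12\|\sqrt{\rho(t)}\varphi(t)\|_2^2+\int_s^t\a_r(\varphi)\d r
\le\frac12\|\sqrt{\rho(s)}\varphi(s)\|_2^2-\int_s^tR(r)\d r .
\end{align*}
Averaging the first term over $t\in I$ and letting $t\to s+\tau$ in the second one
gives the claim.
\end{proof}

\section{Hypercontractivity of the frozen semigroup}
\label{sec:frozen}

This section contains the linear theory. We fix $s\ge0$ and write $\a=\a_s$ and
$\varrho=\rho(s)$. All constants are independent of $s$. As in
\cite[Sec.~6.2]{Haardt}, hypercontractivity comes from \v{S}ne\u{\i}berg's theorem, here
with a boundary and the degenerate weight $\varrho$.

\subsection{The stationary system}

We need the quantitative form of \v{S}ne\u{\i}berg's theorem \cite{Sneiberg}, see
\cite[App.~A]{ABES}. Suppose that an operator is bounded between two complex
interpolation scales and invertible at an interior index. Then it is invertible at all
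nearby indices. The size of the neighborhood and the norms of the inverses are
controlled by the indices, the endpoint norms and the norm of the given inverse.

\begin{proposition}
\label{prop:stationary}
There exists $q_0\in(2,3]$ such that the following holds with
$\beta\coloneqq\frac12-\frac1{q_0}$. If $v\in V$ and $g\in\L^2$ satisfy
$\a(v,\psi)=\int g\cdot\psi$ for all $\psi\in V$, then
\begin{align*}
\|\nabla v\|_{q_0}\lesssim\ell^{-d\beta}\big(\|\nabla v\|_2+\ell\|g\|_2\big)
\qquad(\ell>0).
\end{align*}
\end{proposition}

\begin{proof}
The complexified spaces $V_r$ are retracts of $\W^{1,r}_0$ under the single projection
$\Pi$. Hence they form a complex interpolation scale, and so do their duals. The form
$\a$ induces bounded operators $V_r\to V_{r'}^*$, and the operator for $r=2$ is
invertible by the Lax--Milgram lemma. \v{S}ne\u{\i}berg's theorem provides $q_0\in(2,3]$
for which it is invertible as well. Since $V_{q_0}\subset V$, the two inverses are
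consistent. It therefore suffices to bound $|\a(v,\psi)|$ by the asserted right-hand
side for $\psi\in\C^\infty_{c,\sigma}(\Omega)$ with $\|\nabla\psi\|_{q_0'}\le1$.

Let $\chi$ be a cut-off function with $|\nabla\chi|\lesssim\ell^{-1}$ that vanishes where
$\dist(\cdot,\Omega^c)\le2\ell$ and equals one where $\dist(\cdot,\Omega^c)\ge3\ell$. Let
$\psi_\ell\in\C_c^\infty(\Omega)$ be the mollification of $\chi\psi$ at scale $\ell$. By
Hardy's and Young's inequalities,
\begin{align*}
\|\nabla\psi_\ell\|_2\lesssim\ell^{-d\beta},\qquad
\|\nabla(\psi-\psi_\ell)\|_{q_0'}\lesssim1,\qquad
\|\psi-\psi_\ell\|_{q_0'}\lesssim\ell .
\end{align*}
The Gagliardo--Nirenberg inequality turns the last two bounds into
$\|\psi-\psi_\ell\|_2\lesssim\ell^{1-d\beta}$. Now
$\psi=\Pi\psi_\ell+\Pi(\psi-\psi_\ell)$, so that by \eqref{eq:Pi}
\begin{align*}
|\a(v,\psi)|\le|\a(v,\Pi\psi_\ell)|+\Big|\int_\Omega g\cdot\Pi(\psi-\psi_\ell)\d x\Big|
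\lesssim\ell^{-d\beta}\|\nabla v\|_2+\ell^{1-d\beta}\|g\|_2 .&\qedhere
\end{align*}
\end{proof}

\subsection{The semigroup}

Equip $V$ with the inner product $\a$. The identity
$\a(Kf,\psi)=\int\varrho f\cdot\psi$ defines a bounded, self-adjoint and non-negative
operator $K$ on $V$. For $r>0$ let $P_r$ be the function $k\mapsto e^{-r/k}$ of $K$,
with the value $0$ at $k=0$. For $f\in V$, the curve $v(r)=P_rf$ is smooth on
$(0,\infty)$ with values in $V$, and $Kv'=-v$. In other words,
\begin{align}
\label{eq:frozen}
\int_\Omega\varrho\,v'(r)\cdot\psi\d x+\a(v(r),\psi)=0\qquad(\psi\in V).
\end{align}

\begin{proposition}[Hypercontractivity]
\label{prop:hyper}
Let $f\in V$ and $v(r)=P_rf$. Then $\a(v(r))$ is non-increasing in $r$ and bounded by
$\a(f)$. For all $r>0$,
\begin{gather}
\label{eq:spectral1}
r^2\a(v'(r))\le\a(f),\qquad
-\frac{\mathrm{d}}{\mathrm{d}r}\a(v(r))=2\|\sqrt\varrho\,v'(r)\|_2^2\le\frac{\a(f)}r,\\
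\label{eq:spectral2}
\|\sqrt\varrho\,(f-v(r))\|_2^2\le r\,\a(f),\qquad\a(f-v(r))\le\a(f)-\a(v(r)),\\
\label{eq:hyper}
\|\nabla v(r)\|_{q_0}\lesssim r^{-d\beta/2}\|\nabla f\|_2 .
\end{gather}
\end{proposition}

\begin{proof}
We have $\|\sqrt\varrho\,\psi\|_2^2=\a(K\psi,\psi)$. By the spectral theorem,
\eqref{eq:spectral1} and \eqref{eq:spectral2} reduce to the inequalities
\begin{align*}
x^2e^{-2x}\le1,\qquad2xe^{-2x}\le1,\qquad(1-e^{-x})^2\le\min\{x,1-e^{-2x}\}
\end{align*}
for $x=r/k$. For \eqref{eq:hyper}, apply Proposition~\ref{prop:stationary} to
\eqref{eq:frozen} with $g=-\varrho v'(r)$ and $\ell=r^{1/2}$.
\end{proof}

\subsection{An interpolation principle}

As in \cite[Sec.~4.2]{Haardt}, decay in $\L^2$ and hypercontractivity together give an
$\L^q$-bound in a smaller range of exponents.

\begin{proposition}
\label{prop:interpolation}
Let $\gamma,r_0,M>0$. Let $f\in V$ satisfy $\|\nabla f\|_2\le M$ and the decay estimate
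\begin{align*}
\|\nabla(f-P_rf)\|_2\le Mr^\gamma\qquad(0<r\le r_0).
\end{align*}
If $\vartheta\in(0,1)$ satisfies $(1-\vartheta)\gamma>\vartheta d\beta/2$ and
$\frac1q=\frac{1-\vartheta}2+\frac\vartheta{q_0}$, then $\|\nabla f\|_q\le CM$, where $C$
also depends on $\gamma$, $r_0$ and $\vartheta$.
\end{proposition}

\begin{proof}
Set $r_k=2^{-k}r_0$ and $f_k=P_{r_{k+1}}f-P_{r_k}f$. Then $f=P_{r_0}f+\sum_{k\ge0}f_k$ in
$V$. We have $\|\nabla f_k\|_2\le2Mr_k^\gamma$, and
$\|\nabla f_k\|_{q_0}\lesssim Mr_k^{-d\beta/2}$ by \eqref{eq:hyper}. Hence
$\|\nabla f_k\|_q\lesssim Mr_k^{(1-\vartheta)\gamma-\vartheta d\beta/2}$, which is
summable. The term $P_{r_0}f$ is covered by \eqref{eq:hyper}.
\end{proof}

\section{Transport of solenoidal fields}
\label{sec:transport}

Our next aim is to relate the forms $\a_t$ at different times. Composition with the
flow does not preserve $\H^1$, so we first modify the flow on a small set.

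\subsection{Lipschitz truncation of the flow}

The first step of the following proof is the Lusin--Lipschitz estimate of \cite{CD}.
The second step is a Lipschitz truncation in the spirit of \cite{AF}. We carry it out
with one linear operator for all times, in order to retain control of the time
derivative.

\begin{lemma}
\label{lem:truncation}
There exists $\eps_0>0$ with the following property. For $s\ge0$, $\tau>0$ and
$0<\eps\le\eps_0$ there are an open set $Z\subset\Omega$ with
\begin{align}
\label{eq:Z}
|Z|\lesssim\eps^{-2}\Big(\int_s^{s+\tau}\|\nabla u(r)\|_2\d r\Big)^2
\end{align}
and bi-Lipschitz maps $Y_t$ of $\IR^d$, $s\le t\le s+\tau$, such that:
\begin{enumerate}
\item $Y_s=\Id$, $Y_t=\Id$ on $\Omega^c$, and $\|\nabla Y_t-\Id\|_\infty\le C\eps\le\frac12$;
\item $\rho(t)\circ Y_t=\rho(s)$ almost everywhere in $\Omega\setminus Z$;
\item $\|Y_t-Y_{t'}\|_p\lesssim p^{1/2}\int_{t'}^t\|\nabla u(r)\|_2\d r$ for $t'<t$.
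\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: The good set.}
Let $X_t$ be the flow that starts at time $s$ and put $\xi_t=X_t-\Id$, with $\xi_t=0$ on
$\Omega^c$. Let $G$ be the set of all $y\in\Omega$ such that \eqref{eq:flow} holds,
$X_r(y)$ is a Lebesgue point of $u(r)$ for almost every $r$, and
\begin{align*}
\int_s^{s+\tau}(\cM\nabla u(r))(X_r(y))\d r\le\eps .
\end{align*}
The flow preserves measure, so the first two conditions hold almost everywhere. By the
inequalities of Chebyshev and Minkowski and the maximal theorem, the measure of
$Z_0\coloneqq\Omega\setminus G$ is bounded by the right-hand side of \eqref{eq:Z}.

For $y,y'\in G$, \eqref{eq:pointwise} and Gronwall's lemma give
\begin{align*}
|X_t(y)-X_t(y')|\lesssim|y-y'|,\qquad\dist(X_t(y),\Omega^c)\lesssim\dist(y,\Omega^c).
\end{align*}
Inserting these bounds and \eqref{eq:pointwise} into \eqref{eq:flow}, we obtain
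\begin{align*}
|\xi_t(y)-\xi_t(y')|\lesssim\eps|y-y'|,\qquad|\xi_t(y)|\lesssim\eps\dist(y,\Omega^c).
\end{align*}
Thus $\xi_t$ is $C\eps$-Lipschitz on $H\coloneqq G\cup\Omega^c$ for every $t$.

\smallskip\noindent\textbf{Step 2: Extension.}
The set $Z\coloneqq\Omega\cap\{\cM\mathbf{1}_{Z_0}>\frac12\}$ is open, contains $Z_0$ up to
a null set, and satisfies $|Z|\lesssim|Z_0|$. Take a Whitney decomposition of $Z$ into
cubes $Q$ with an associated partition of unity $(\zeta_Q)$, see \cite[Ch.~VI]{Stein}.
Let $B_Q$ be the ball of radius $\diam Q$ around a point of $Z^c$ nearest to $Q$. Then
$|B_Q\cap H|\gtrsim|B_Q|$. Indeed, this follows from \eqref{eq:density} if the center
lies in $\Omega^c$, and from the definition of $Z$ otherwise. For $f$ defined on $H$, set
\begin{align*}
\cE f\coloneqq f\quad\text{on }Z^c,\qquad
\cE f\coloneqq\sum_Q\zeta_Qf_Q\quad\text{on }Z,\qquad
f_Q\coloneqq\fint_{B_Q\cap H}f\d x .
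\end{align*}
Since $|\cE f|\lesssim\cM(\mathbf{1}_Hf)$ almost everywhere, $\cE$ is bounded from
$\L^p(H)$ to $\L^p(\IR^d)$, uniformly for $p\ge4$.

Suppose that $f$ is $\lambda$-Lipschitz on $H$, and let $\tilde f$ be a
$C\lambda$-Lipschitz extension to $\IR^d$. Then
$\cE f=\tilde f+\sum_Q\zeta_Q(f_Q-\tilde f)$ almost everywhere, and
$|f_Q-\tilde f|\lesssim\lambda\diam Q$ on the support of $\zeta_Q$. Hence $\cE f$ has a
$C\lambda$-Lipschitz representative.

Define $Y_t\coloneqq\Id+\cE\xi_t$. For small $\eps_0$ this is a bi-Lipschitz map that
satisfies (1). Property (2) holds because $Y_t=X_t$ almost everywhere outside $Z$.
Finally, \eqref{eq:flow} gives $\|\xi_t-\xi_{t'}\|_p\le\int_{t'}^t\|u(r)\|_p\d r$, so (3)
follows from the linearity of $\cE$ and \eqref{eq:sobolev}.
\end{proof}

\subsection{Transport operators}

By (1), the maps $Y_t$ send $\Omega$ onto itself, and composition with $Y_t^{\pm1}$
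preserves $\H^1_0(\Omega)$. For $f\in V$ we define
\begin{align*}
T_tf\coloneqq\Pi(f\circ Y_t^{-1}),\qquad S_tf\coloneqq\Pi(f\circ Y_t),\qquad
e(f)\coloneqq\eps\|\nabla f\|_2+\|\nabla f\|_{\L^2(Z)} .
\end{align*}

\begin{proposition}
\label{prop:transport}
In the situation of Lemma~\ref{lem:truncation}, the operators $T_t$ and $S_t$ are
uniformly bounded on $V$, and $T_s=S_s=\Id$. For $f,g\in V$ and $t'<t$ we have
\begin{gather}
\label{eq:T1}
\|T_tf-T_{t'}f\|_m+\|S_tf-S_{t'}f\|_m
\lesssim p^{1/2}\|\nabla f\|_2\int_{t'}^t\|\nabla u(r)\|_2\d r,\\
\label{eq:T2}
|\a_t(T_tf,g)-\a_s(f,S_tg)|\lesssim e(f)\|\nabla g\|_2,\\
\label{eq:T3}
|\a_t(T_tf)-\a_s(f)|\lesssim e(f)\|\nabla f\|_2 .
\end{gather}
\end{proposition}

\begin{proof}
By the chain rule, $\nabla(f\circ Y_t^{\pm1})$ differs from $(\nabla f)\circ Y_t^{\pm1}$ by
at most $C\eps\|\nabla f\|_2$ in $\L^2$. The latter matrix has trace zero, so
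\eqref{eq:Pi} yields
\begin{align*}
\|\nabla T_tf-(\nabla f)\circ Y_t^{-1}\|_2+\|\nabla S_tf-(\nabla f)\circ Y_t\|_2
\lesssim\eps\|\nabla f\|_2 .
\end{align*}
This proves the boundedness on $V$. Moreover, $|\det\nabla Y_t-1|\lesssim\eps$. A change
of variables therefore shows that, up to an error $C\eps\|\nabla f\|_2\|\nabla g\|_2$,
the number $\a_t(T_tf,g)$ equals
\begin{align*}
\int_\Omega2\mu(\rho(t)\circ Y_t)\,\D f:\D S_tg\d x .
\end{align*}
The coefficient agrees with $2\mu(\rho(s))$ outside $Z$, which gives \eqref{eq:T2}. In
the same way, $\a_t(T_tf)$ equals $\int2\mu(\rho(t)\circ Y_t)|\D f|^2$ up to an error
$C\eps\|\nabla f\|_2^2$, which gives \eqref{eq:T3}.

For $y=Y_t^{-1}(x)$ and $y'=Y_{t'}^{-1}(x)$ we have
$|y-y'|\le2|Y_{t'}(y)-Y_{t'}(y')|=2|Y_{t'}(y)-Y_t(y)|$. Thus
$\|Y_t^{-1}-Y_{t'}^{-1}\|_p\lesssim\|Y_t-Y_{t'}\|_p$. By \eqref{eq:pointwise} and
H\"older's inequality,
\begin{align*}
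\|f\circ Y_t^{\pm1}-f\circ Y_{t'}^{\pm1}\|_m\lesssim\|Y_t-Y_{t'}\|_p\|\cM\nabla f\|_2 .
\end{align*}
Now \eqref{eq:T1} follows from Lemma~\ref{lem:truncation}(3) and \eqref{eq:Pi}.
\end{proof}

\section{Decay estimates in time}
\label{sec:decay}

We can now compare the weak solution with the frozen semigroup. The error is a
positive power of the quantity $\kappa$ below, and hence it decays geometrically along
dyadic time scales.

\begin{proposition}[Comparison with the frozen flow]
\label{prop:comparison}
Let $\delta\coloneqq\beta/4$. There exists $\kappa_0\in(0,1)$ such that the following
holds. Let $s\in\cT$, $\tau>0$ and $I=(s,s+\tau)$, and suppose that
\begin{align*}
0<\kappa\coloneqq L(\tau)F(s)^{1/2}\le\kappa_0 .
\end{align*}
Put $\eps=\kappa^{1/2}$ and $v(t)=P_{t-s+\eps\tau}u(s)$, where $P$ is the semigroup frozen
at time $s$. Then
\begin{align}
\label{eq:comp1}
\fint_I|F(t)-\a_s(v(t))|\d t\lesssim\kappa^\delta F(s).
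\end{align}
If $\tau\le1$, then also
\begin{align}
\label{eq:comp2}
\fint_I\|u(t)-v(t)\|_{4/3}\d t\lesssim\kappa^\delta F(s)^{1/2}.
\end{align}
\end{proposition}

If $F(s)=0$, then $u$ vanishes after time $s$ by \eqref{eq:energy}. In that case
\eqref{eq:comp1} and \eqref{eq:comp2} hold with $v=0$.

\begin{proof}
Write $A\coloneqq F(s)^{1/2}$, so that $\kappa=L(\tau)A$. The constant $\kappa_0$ is
decreased finitely many times during the proof.

\smallskip\noindent\textbf{Step 1: A rough bound.}
Apply Lemma~\ref{lem:relative} with the constant field $w=u(s)$. Then $\varphi(s)=0$ and
$\|\nabla u\|_2\lesssim A+\|\nabla\varphi\|_2$. By \eqref{eq:trilinear},
\begin{align*}
|R(t)|\lesssim\big(L(\tau)\|\nabla u\|_2A+A\big)\|\varphi\|_{t,\tau}
\lesssim A\|\varphi\|_{t,\tau}+\kappa\|\varphi\|_{t,\tau}^2 .
\end{align*}
The mean of $\|\varphi\|_{t,\tau}^2$ over $I$ is finite, so we may absorb it for small
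$\kappa_0$. We obtain
\begin{align}
\label{eq:rough}
\fint_I\|\nabla u(t)\|_2^2\d t\lesssim A^2,\qquad
\int_I\|\nabla u(t)\|_2\d t\lesssim\tau A .
\end{align}

\smallskip\noindent\textbf{Step 2: Comparison of the densities.}
For $f\in V$ let $\|f\|_*\coloneqq\sup_{t\in\overline I}\|f\|_{t,\tau}$. By
\eqref{eq:continuity}, \eqref{eq:trilinear} and \eqref{eq:rough}, for $f,g\in V$ and
$t,t'\in\overline I$,
\begin{align}
\label{eq:rho}
\Big|\int_\Omega(\rho(t)-\rho(t'))f\cdot g\d x\Big|
\lesssim L(\tau)\,\tau A\,\|f\|_*\|g\|_*=\kappa\tau\|f\|_*\|g\|_* .
\end{align}
The choice $f=g$ shows that $\|f\|_*\le2\|f\|_{t,\tau}$ for all $t\in\overline I$ if
$\kappa_0$ is small. From now on we use these norms interchangeably.

\smallskip\noindent\textbf{Step 3: The comparison field.}
Let $Z$, $T_t$ and $S_t$ be as in Section~\ref{sec:transport}, with $\eps=\kappa^{1/2}$.
By \eqref{eq:Z} and \eqref{eq:rough}, $|Z|\lesssim\eps^{-2}\tau^2A^2$. The semigroup
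parameter in $v(t)$ is at least $\eps\tau$, so Proposition~\ref{prop:hyper} gives for
$t\in\overline I$
\begin{align}
\label{eq:v}
\|\nabla v\|_2\lesssim A,\qquad\|v'\|_*\lesssim\frac A{\eps\tau},\qquad
\|\nabla v\|_{q_0}\lesssim(\eps\tau)^{-d\beta/2}A .
\end{align}
The last bound controls $\nabla v$ on $Z$. Indeed, H\"older's inequality and
\eqref{eq:L} yield
\begin{align*}
\|\nabla v\|_{\L^2(Z)}\le|Z|^\beta\|\nabla v\|_{q_0}
\lesssim\big(\eps^{-2-d/2}\tau^{2-d/2}A^2\big)^\beta A\le\kappa^{(1-d/4)\beta}A .
\end{align*}
Since $d\le3$, we conclude that
\begin{align}
\label{eq:e}
e(v(t))\lesssim\kappa^\delta A .
\end{align}

Set $w(t)\coloneqq T_tv(t)\in V$. Then $\|\nabla w\|_2\lesssim A$. By \eqref{eq:T1} and the
smoothness of $v$, the curve $w$ is absolutely continuous in the reflexive space $\L^m$,
and for almost every $t$
\begin{align}
\label{eq:dw}
\|\partial_tw-T_tv'\|_m\lesssim p^{1/2}\|\nabla u(t)\|_2A .
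\end{align}
In particular, $w$ is admissible in Lemma~\ref{lem:relative}. For $\varphi=u-w$, the first
inequality in \eqref{eq:spectral2} gives
\begin{align}
\label{eq:initial}
\tau^{-1}\|\sqrt{\rho(s)}\varphi(s)\|_2^2\le\eps A^2\le\kappa^{2\delta}A^2 .
\end{align}

\smallskip\noindent\textbf{Step 4: The residual.}
We subtract the frozen equation \eqref{eq:frozen}, tested with $\psi=S_t\varphi(t)$, from
$R(t)$. This gives $R=R_1+R_2+R_3$, where
\begin{align*}
R_1&=\int_\Omega\rho(t)\big(\partial_tw-T_tv'+u\cdot\nabla w\big)\cdot\varphi\d x,\\
R_2&=\int_\Omega\rho(t)(T_tv'-v')\cdot\varphi+(\rho(t)-\rho(s))\,v'\cdot\varphi
+\rho(s)\,v'\cdot(\varphi-S_t\varphi)\d x,\\
R_3&=\a_t(T_tv,\varphi)-\a_s(v,S_t\varphi).
\end{align*}
By \eqref{eq:dw} and Lemma~\ref{lem:sobolev},
\begin{align*}
|R_1|\lesssim L(\tau)\|\nabla u(t)\|_2A\|\varphi\|_*=\kappa\|\nabla u(t)\|_2\|\varphi\|_* .
\end{align*}
For the first and the third term in $R_2$ we use \eqref{eq:T1} with $t'=s$, together
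with \eqref{eq:rough} and \eqref{eq:sobolev}. For the second term we use \eqref{eq:rho}.
In view of \eqref{eq:v}, this yields
\begin{align*}
|R_2|\lesssim\kappa\tau\|v'\|_*\|\varphi\|_*\lesssim\kappa^{1/2}A\|\varphi\|_* .
\end{align*}
Finally, $|R_3|\lesssim\kappa^\delta A\|\varphi\|_*$ by \eqref{eq:T2} and \eqref{eq:e}.
Summing up and using \eqref{eq:rough}, we find
\begin{align*}
\fint_I|R(t)|\d t\lesssim\kappa^\delta A\Big(\fint_I\|\varphi(t)\|_*^2\d t\Big)^{1/2}.
\end{align*}
Lemma~\ref{lem:relative}, \eqref{eq:initial} and Young's inequality now imply
\begin{align}
\label{eq:phi}
\fint_I\|\nabla\varphi(t)\|_2^2\d t\lesssim\kappa^{2\delta}A^2 .
\end{align}

\smallskip\noindent\textbf{Step 5: Conclusion.}
By \eqref{eq:T3} and \eqref{eq:e},
\begin{align*}
|F(t)-\a_s(v(t))|&\le|\a_t(u)-\a_t(w)|+|\a_t(T_tv)-\a_s(v)|\\
&\lesssim\|\nabla\varphi\|_2\big(\|\nabla u\|_2+A\big)+\kappa^\delta A^2 .
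\end{align*}
So \eqref{eq:comp1} follows from \eqref{eq:rough} and \eqref{eq:phi}. If $\tau\le1$, then
$p^{1/2}\tau\lesssim L(\tau)$, and \eqref{eq:T1} gives $\|w-v\|_{4/3}\lesssim\kappa A$.
Together with \eqref{eq:phi} and Poincar\'e's inequality this proves \eqref{eq:comp2}.
\end{proof}

\section{$\H^1$-theory}
\label{sec:H1}

The frozen flow does not increase the dissipation. Hence $F$ can grow on each time
scale only by a factor close to one, and it remains to multiply these factors.

\begin{proposition}[Iteration over time scales]
\label{prop:iteration}
There exists $\eps_1>0$ such that the following holds. If $s\in\cT$ and
$L(\tau)^2F(s)\le\eps_1$, then $F(t)\le2F(s)$ at every Lebesgue point $t\in(s,s+\tau]$
of $F$.
\end{proposition}

\begin{proof}
Let $C$ be the constant in \eqref{eq:comp1} and put
$\eta_k\coloneqq C(2^{-k/4}\sqrt{2\eps_1})^\delta$. Choose $\eps_1$ so small that
$2\eps_1\le\kappa_0^2$ and $\prod_{k\ge0}(1+3\eta_k)\le2$. Starting from $s_0=s$, we
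construct times $s_k\in\cT$ with
\begin{align*}
0<t-s_k\le2^{-k}\tau,\qquad F(s_k)\le F(s)\prod_{j<k}(1+3\eta_j)\le2F(s).
\end{align*}
Given $s_k$, we have $L(t-s_k)F(s_k)^{1/2}\le2^{-k/4}\sqrt{2\eps_1}$ by \eqref{eq:L}. So
Proposition~\ref{prop:comparison} applies on $(s_k,t)$. Since
$\a_{s_k}(v(r))\le F(s_k)$, it yields
\begin{align}
\label{eq:step}
\fint_{s_k}^t\big(F(r)-F(s_k)\big)_+\d r\le\eta_kF(s_k).
\end{align}
By Chebyshev's inequality, the right half of $(s_k,t)$ contains a time $s_{k+1}\in\cT$
with $F(s_{k+1})\le(1+3\eta_k)F(s_k)$. This completes the construction. By
\eqref{eq:step}, we have $\fint_{s_k}^tF\le2(1+\eta_k)F(s)$, and we let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2d}]
Let $t>0$ be a Lebesgue point of $F$ with $F(t)>0$. Put $\tau=\min\{t,1\}$,
$h_0=2\eps_1/F(t)$ and $\Lambda=e^{E_0/\eps_1}$. We claim that
\begin{align}
\label{eq:h0}
h_0^{-1}\le e^{4\Lambda}\tau^{-\Lambda},
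\end{align}
which gives the asserted bound. If $h_0\ge\tau$, there is nothing to prove.

Otherwise, let $h_0<h<\tau$ with $t-h\in\cT$. By Proposition~\ref{prop:iteration}, either
$F(t-h)>\eps_1L(h)^{-2}$ or $F(t-h)\ge F(t)/2=\eps_1/h_0$. Since $L(h)^2\ge h>h_0$, we have
$F(t-h)\ge\eps_1L(h)^{-2}$ in both cases. Therefore
\begin{align*}
E_0\ge\int_{h_0}^\tau\frac{\eps_1\d h}{h(4-\log h)}
=\eps_1\log\frac{4-\log h_0}{4-\log\tau},
\end{align*}
and \eqref{eq:h0} follows.

If $u_0\in V$, then $0\in\cT$. In that case Proposition~\ref{prop:iteration} bounds $F$ on
an initial time interval, and \eqref{eq:h0} bounds it afterwards.
\end{proof}

With Proposition~\ref{prop:iteration} available, the three-dimensional result follows
from the classical arguments of Leray \cite{Leray} and Scheffer \cite{Scheffer}.

\begin{proof}[Proof of Theorem~\ref{thm:3d}]
Recall that $L(\tau)^2=\tau^{1/2}$.

For (1) we may assume $F(0)>0$. Let $\tau=\eps_1^2F(0)^{-2}$. By
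Proposition~\ref{prop:iteration}, $F\le2F(0)$ almost everywhere on $(0,\tau)$. Suppose in
addition that $2E_0F(0)\le\eps_1^2$, and let $t>\tau$ be a Lebesgue point of $F$. There is
$s\in\cT\cap(t-\tau,t)$ with $F(s)\le2E_0/\tau\le F(0)$. A second application of the
proposition gives $F(t)\le2F(0)$.

For (2), let $T\in\Sigma$. Then $F(s)\ge\eps_1(T-s)^{-1/2}$ for all $s\in\cT\cap[0,T)$,
since otherwise the proposition would bound $F$ in a neighborhood of $T$. Hence
\begin{align*}
2\eps_1h^{1/2}\le\int_{T-h}^TF(s)\d s\qquad(0<h\le T).
\end{align*}
The choice $h=T$ gives $T\le E_0^2/(4\eps_1^2)$. By Vitali's covering lemma, the
$\frac12$-dimensional Hausdorff measure of $\Sigma$ is bounded by $C\int_OF$ for every open
set $O\supset\Sigma$. It is thus finite, so $\Sigma$ is a Lebesgue null set. Letting
$|O|\to0$ finishes the proof.
\end{proof}

\section{Gradient estimates}
\label{sec:gradient}

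It remains to verify the decay estimate required in
Proposition~\ref{prop:interpolation}. By \eqref{eq:spectral2}, this amounts to showing
that the dissipation cannot drop abruptly.

Throughout this section we are in the situation of Theorem~\ref{thm:Lq}. Constants may
now depend also on $h$ and on the essential supremum of $F$ over $(t_0,t_1)$. We write
$J_h=(t_0+h,t_1-h)$ and $\gamma\coloneqq\delta/16$. There is
$0<\tau_0\le\min\{1,h/4\}$ such that Proposition~\ref{prop:comparison} applies for almost
every $s\in(t_0,t_1)$ and all $\tau\le\tau_0$, with $\kappa\lesssim\tau^{1/4}$ by
\eqref{eq:L}.

\begin{lemma}
\label{lem:holder}
On $J_{h/2}$, the dissipation $F$ agrees almost everywhere with a function that is
H\"older continuous of exponent $\gamma$.
\end{lemma}

\begin{proof}
Let $I'\subset J_{h/2}$ be an interval of length $\ell$ and put $\tau=\ell^{1-\gamma}$. We
assume that $\ell$ is so small that $4\ell\le\tau\le\tau_0$. Choose $s\in\cT$ to which
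Proposition~\ref{prop:comparison} applies and for which $I'\subset(s+\tau/2,s+\tau)$.
Write $G(t)=\a_s(v(t))$. By \eqref{eq:spectral1}, the oscillation of $G$ on $I'$ is at most
$C\ell/\tau=C\ell^\gamma$. By \eqref{eq:comp1},
\begin{align*}
\fint_{I'}|F-G|\d t\lesssim\frac\tau\ell\,\tau^{\delta/4}
=\ell^{-\gamma+4\gamma(1-\gamma)}\le\ell^\gamma .
\end{align*}
Hence the mean oscillation of $F$ on $I'$ is at most $C\ell^\gamma$. The claim follows from
Campanato's characterization of H\"older spaces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lq}]
\textbf{Step 1: Decay.}
Let $s\in\cT\cap J_h$ be a time at which $F$ agrees with its H\"older continuous
representative, and put $f=u(s)$. Let $\tau\le\tau_0$ and let $v$ be as in
Proposition~\ref{prop:comparison}. For $t\in(s+\tau/2,s+\tau)$ we have
$\a_s(v(t))\le\a_s(P_{\tau/2}f)$. Using \eqref{eq:spectral2}, Lemma~\ref{lem:holder} and
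\eqref{eq:comp1}, we obtain
\begin{align*}
\a_s(f-P_{\tau/2}f)&\le F(s)-\a_s(P_{\tau/2}f)\\
&\le\fint_{s+\tau/2}^{s+\tau}|F(s)-F(t)|+|F(t)-\a_s(v(t))|\d t\lesssim\tau^\gamma .
\end{align*}
Consequently, for almost every $s\in J_h$,
\begin{align}
\label{eq:decay}
\|\nabla(u(s)-P_ru(s))\|_2\lesssim r^{\gamma/2}\qquad(0<r\le\tau_0/2).
\end{align}

\smallskip\noindent\textbf{Step 2: Interpolation.}
Fix $\vartheta\in(0,1)$ with $(1-\vartheta)\gamma>\vartheta d\beta$. By \eqref{eq:decay} and
Proposition~\ref{prop:interpolation}, $\nabla u(s)$ is bounded in $\L^q$ for almost every
$s\in J_h$, uniformly in $s$. The exponent $q>2$ depends only on $d$ and $q_0$.

\smallskip\noindent\textbf{Step 3: H\"older continuity.}
In Proposition~\ref{prop:comparison} we have $v(t)=P_ru(s)$ with $r\le2\tau$. Thus
\eqref{eq:comp2}, \eqref{eq:decay} and Poincar\'e's inequality give
\begin{align*}
\fint_s^{s+\tau}\|u(t)-u(s)\|_{4/3}\d t\lesssim\tau^{\gamma/2}
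\end{align*}
for almost every $s\in J_h$ and all $\tau\le\tau_0/4$. By Campanato's characterization,
$u\in\C^{\gamma/2}(J_h;\L^{4/3})$ after a modification on a null set of times. The bound
of Step~2 then holds at every time in $J_h$ by weak lower semicontinuity.

Let $d=2$. Since $q>2$, Morrey's embedding shows that $u(t)$ is bounded in
$\C^{1-2/q}(\overline\Omega)$. Moreover, the Gagliardo--Nirenberg inequality provides
$\theta=\theta(q)\in(0,1)$ such that
\begin{align*}
\|u(t)-u(t')\|_\infty
\lesssim\|u(t)-u(t')\|_{4/3}^\theta\,\|\nabla u(t)-\nabla u(t')\|_q^{1-\theta}
\lesssim|t-t'|^{\theta\gamma/2}.
\end{align*}
This proves the last assertion with $\alpha=\min\{1-2/q,\theta\gamma/2\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ}
H.~Abidi and P.~Zhang. On the global well-posedness of 2-D inhomogeneous incompressible
Navier--Stokes system with variable viscous coefficient.
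\emph{J.\ Differ.\ Equations} \textbf{259} (2015), 3755--3802.

\bibitem{AF}
E.~Acerbi and N.~Fusco. Semicontinuity problems in the calculus of variations.
\emph{Arch.\ Ration.\ Mech.\ Anal.} \textbf{86} (1984), 125--145.

\bibitem{AKM}
S.~Antontsev, A.~Kazhikhov and V.~Monakhov.
\emph{Boundary value problems in mechanics of nonhomogeneous fluids.}
Amsterdam: North-Holland, 1990.

\bibitem{ABES}
P.~Auscher, S.~Bortz, M.~Egert and O.~Saari. Nonlocal self-improving properties: a
functional analytic approach. \emph{Tunis.\ J.\ Math.} \textbf{1} (2019), 151--183.

\bibitem{CK}
Y.~Cho and H.~Kim. Unique solvability for the density-dependent Navier--Stokes equations.
\emph{Nonlinear Anal.} \textbf{59} (2004), 465--489.

\bibitem{CD}
G.~Crippa and C.~De~Lellis. Estimates and regularity results for the DiPerna--Lions flow.
\emph{J.\ Reine Angew.\ Math.} \textbf{616} (2008), 15--46.

\bibitem{DM}
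R.~Danchin and P.~Mucha. The incompressible Navier--Stokes equations in vacuum.
\emph{Comm.\ Pure Appl.\ Math.} \textbf{72} (2019), 1351--1385.

\bibitem{Des}
B.~Desjardins. Regularity results for two-dimensional flows of multiphase viscous fluids.
\emph{Arch.\ Ration.\ Mech.\ Anal.} \textbf{137} (1997), 135--158.

\bibitem{DL}
R.~DiPerna and P.-L.~Lions. Ordinary differential equations, transport theory and Sobolev
spaces. \emph{Invent.\ Math.} \textbf{98} (1989), 511--547.

\bibitem{GG}
F.~Gancedo and E.~Garc\'ia-Ju\'arez. Global regularity of 2D Navier--Stokes free boundary
with small viscosity contrast. \emph{Ann.\ Inst.\ H.\ Poincar\'e C} \textbf{40} (2023).

\bibitem{GHH}
M.~Geissert, H.~Heck and M.~Hieber. On the equation $\div u=g$ and Bogovski\u{\i}'s operator
in Sobolev spaces of negative order.
\emph{Oper.\ Theory Adv.\ Appl.} \textbf{168} (2006), 113--121.

\bibitem{GM}
M.~Giaquinta and G.~Modica. Nonlinear systems of the type of the stationary Navier--Stokes
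system. \emph{J.\ Reine Angew.\ Math.} \textbf{330} (1982), 173--214.

\bibitem{Haardt}
L.~Haardt. $\L^p$-extrapolation via non-local decay estimates: theory and applications to
the generalized Stokes operator with rough coefficients. Preprint, arXiv:2609.10427 (2026).

\bibitem{Hajlasz}
P.~Haj{\l}asz. Pointwise Hardy inequalities.
\emph{Proc.\ Amer.\ Math.\ Soc.} \textbf{127} (1999), 417--423.

\bibitem{HLL}
C.~He, J.~Li and B.~L\"u. Global well-posedness and exponential stability of 3D
Navier--Stokes equations with density-dependent viscosity and vacuum in unbounded domains.
\emph{Arch.\ Ration.\ Mech.\ Anal.} \textbf{239} (2021), 1809--1835.

\bibitem{HW}
X.~Huang and Y.~Wang. Global strong solution with vacuum to the two dimensional
density-dependent Navier--Stokes system.
\emph{SIAM J.\ Math.\ Anal.} \textbf{46} (2014), 1771--1788.

\bibitem{Leray}
J.~Leray. Sur le mouvement d'un liquide visqueux emplissant l'espace.
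\emph{Acta Math.} \textbf{63} (1934), 193--248.

\bibitem{LZ}
X.~Liao and R.~Zimmermann. Global-in-time well-posedness for the two-dimensional
incompressible Navier--Stokes equations with freely transported viscosity coefficient.
Preprint (2024).

\bibitem{Lions}
P.-L.~Lions. \emph{Mathematical topics in fluid mechanics. Vol.~1: Incompressible models.}
Oxford: Clarendon Press, 1996.

\bibitem{Meyers}
N.~Meyers. An $\L^p$-estimate for the gradient of solutions of second order elliptic
divergence equations. \emph{Ann.\ Scuola Norm.\ Sup.\ Pisa (3)} \textbf{17} (1963), 189--206.

\bibitem{PZ}
M.~Paicu and P.~Zhang. Striated regularity of 2-D inhomogeneous incompressible
Navier--Stokes system with variable viscosity.
\emph{Comm.\ Math.\ Phys.} \textbf{376} (2020), 385--439.

\bibitem{PW}
Y.~Peng and H.~Wang. On regularity and stability results of global weak solutions to
two-dimensional Navier--Stokes equations with density-dependent viscosity and vacuum.
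Preprint, arXiv:2611.12759 (2026).

\bibitem{Scheffer}
V.~Scheffer. Turbulence and Hausdorff dimension. In: \emph{Turbulence and Navier--Stokes
equations}, Lecture Notes in Math.\ \textbf{565}. Berlin: Springer, 1976.

\bibitem{Sneiberg}
I.~\v{S}ne\u{\i}berg. Spectral properties of linear operators in interpolation families of
Banach spaces. \emph{Mat.\ Issled.} \textbf{9} (1974), 214--229.

\bibitem{Stein}
E.~Stein. \emph{Singular integrals and differentiability properties of functions.}
Princeton, NJ: Princeton University Press, 1970.

\bibitem{Tolksdorf}
P.~Tolksdorf. A non-local approach to the generalized Stokes operator with bounded
measurable coefficients. \emph{Calc.\ Var.\ Partial Differ.\ Equ.} \textbf{65} (2026).

\end{thebibliography}
\end{document}
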